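\documentclass[pre,aps,preprint,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\hd}[1]{\medskip\noindent\textit{#1.}\ }

\begin{document}
\title{Critical manifold of the Potts model:\\
Exact results and rigorous bounds on the homogeneity approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The homogeneity approximation gives closed-form estimates of the critical manifold of the $q$-state Potts model on several unsolved lattices, but no estimate of its own error. We enclose the true manifolds between explicit algebraic surfaces.

We first prove, for all $q\ge1$, that the self-dual manifold of the triangular model with 2- and 3-site interactions is its exact phase boundary throughout the regime of positive correlations. For $q\ge6$ this covers a planar lattice with antiferromagnetic (AF) bonds of arbitrary strength.

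We then prove a comparison inequality for three-terminal cells and apply it to the diced, centered-triangle and Union-Jack lattices. The resulting bounds coincide at $q=2$. At $q=1,3,4$ they locate the ferromagnetic critical points to within $0.5\%$, and they do the same for a centered-triangle model with AF bonds. For the 3-state diced antiferromagnet we prove long-range order for $e^J\le0.0718$ and a finite correlation length for $e^J\ge0.228$.
\end{abstract}
\maketitle

The critical manifold of the $q$-state Potts model \cite{Potts} is known on only a few lattices. The random-cluster formulation \cite{FK,Grimmett}, with bond weight $v=e^J-1$, extends the model to real $q$. In this formulation the ferromagnetic critical points of the square, triangular and honeycomb lattices have been proved for all $q\ge1$ \cite{BDC}.

For other lattices Wu \cite{Wu79} proposed a homogeneity approximation (HA). Wu and Guo \cite{WG} extended it to the centered-triangle (CT) and Union-Jack (UJ) lattices and to antiferromagnetic (AF) couplings $J<0$. The HA is now understood as the first of a sequence of critical polynomials, whose later members give very precise numerical estimates \cite{JS,Jac}. These computations do not give proven error bounds.

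Rigorous bounds are available for percolation, $q=1$, from Wierman's substitution method \cite{Wierman,WYH}. We know of no comparable bounds for $q>2$. The 3-state diced antiferromagnet is known to order at sufficiently low temperatures \cite{KSS,KSSw}, without an explicit temperature. Here we obtain such bounds.

We work with networks of three-terminal cells. A cell is in one of five states, the partitions of its terminals $1,2,3$, ordered by coarseness. The \emph{empty} state has weight $A>0$, the state joining only $j$ and $k$ has weight $B_i$, and the \emph{full} state has weight $C$. A configuration $\omega$ has probability $\mu(\omega)$ proportional to the product of its cell weights and a factor $q$ for each cluster. Throughout, $q\ge1$.

For integer $q\ge2$ this represents the spin model with cell weight
\[
W=A+B_1\delta_{23}+B_2\delta_{31}+B_3\delta_{12}+C\delta_{123},
\]
and the correlation $\Gamma(a,b)=\langle q\delta_{ab}-1\rangle/(q-1)$ equals the connection probability $\mu(a\lr b)$. Cell weights multiply as polynomials in the $\delta$'s, so factors may be moved between cells without changing $\Gamma$, for any real $q$. We write a symmetric cell as
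\[
[W_{111},W_{112},W_{123}]=[A+3B+C,\;A+B,\;A].
\]

Take a hexagonal or square region of size $n$ and identify all its boundary sites (the wired boundary). Let $\theta_n$ be the correlation between its central site and the boundary. We call the model \emph{ordered} if $\inf_n\theta_n>0$, and \emph{disordered} if $\theta_n$ decays exponentially.

Call a cell \emph{associated} if its weights are nonnegative and
\begin{equation}
AC\ge B_i(B_j+B_k),\qquad i=1,2,3. \label{assoc}
\end{equation}
Chayes and Lei \cite[Thm.~2.4]{CL} showed that (\ref{assoc}) holds if and only if the law $(A,B_i,C)$ on the five states is positively associated, meaning that increasing functions have nonnegative covariance. By the FKG inequality, every cell built of ferromagnetic bonds is therefore associated. The symmetric cell $[mz^3,z,1]$ has pair factor $z$ and 3-site factor $m$. It is associated when
\begin{equation}
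z\ge1,\qquad m\ge1-(1-1/z)^2 . \label{assoc2}
\end{equation}

\hd{Lemma 1}
For any finite network of associated cells, $\mu$ is positively associated and increases stochastically when sites are identified. Given the states of some cells, the law of the others is positively associated and increasing in those states.

\hd{Proof}
(See \cite[Thm.~3.4]{CL} for symmetric cells.) Given all other cells, the law of one cell is proportional to $(q^2A,qB_i,C)$, to $(A,B_i,C)$, or to $(qA,qB_1,B_2,B_3,C)$ up to relabeling. Each satisfies (\ref{assoc}). Identifying two sites multiplies the weights by the increasing function $q^{\mathbf 1[x\lr y]-1}$, which raises any positively associated measure. So the law of one cell increases with the others. The identity
\[
\Cov(f,g)=E\Cov(f,g\,|\,{\rm rest})+\Cov\big(E[f\,|\,{\rm rest}],E[g\,|\,{\rm rest}]\big)
\]
then shows that resampling one cell preserves positive association. Repeated resampling from a fixed configuration converges to $\mu$. Finally, conditioning on cells amounts to deleting them and identifying sites. $\square$
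\medskip

We first consider two networks with an exact critical manifold. The \emph{triangular} network has a cell in each up-pointing face of the triangular lattice. The \emph{bow-tie} network has a site at the center of each face of the square lattice, and two cells in each face. One cell joins the center to the two upper corners and the other joins it to the two lower corners. Their terminals are labeled left, right and center.

Both networks are self-dual at $C=qA$ \cite{BTA,Ding}, which for a symmetric cell reads
\begin{equation}
W_{111}=3W_{112}+(q-2)W_{123}. \label{sd}
\end{equation}
Wu and Zia \cite{WZ} argued that (\ref{sd}) is critical. Sharpness was proved for $q=1$ in \cite{CL,BR}, and partial results for $q>1$ are given in \cite{CL}.

\hd{Theorem 1}
Let all cells of the triangular or bow-tie network have the same associated weights, with $C>0$. The model is ordered if $C>qA$ and disordered if $C<qA$.

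\hd{Proof}
We follow Duminil-Copin, Raoufi and Tassion \cite{DRT}. Their form of the OSSS inequality \cite{OSSS} concerns two-valued variables, so we begin by extending it to cells.

Let $\chi_c$ indicate that cell $c$ is full, and let $\epsilon>0$ be a lower bound on the conditional probabilities of this event. Reveal a sample $Y$ of $\mu$ one cell at a time, starting with no information. The next cell is chosen from the information so far, which may include auxiliary randomness. Given that information, its state has the conditional law of $\mu$ given the states already revealed. Let $g\in[0,1]$ be known at a stopping time, and let $\rho_c$ be the probability that $c$ has been revealed by then. We claim that, for increasing $f$,
\begin{equation}
\Cov\big(f(Y),g\big)\le\epsilon^{-1}\sum_c\rho_c\Cov_\mu(f,\chi_c). \label{osss}
\end{equation}

We use induction on the number of cells. The claim is trivial if we stop at once. Otherwise let $c$ be the first cell and let $b$ be an independent copy of $Y_c$. Start two more configurations, $Y^+$ with $c$ full and $Y'$ with $c$ in state $b$. As each further cell of $Y$ is revealed, draw its states in $Y^+$ and $Y'$ from their own conditional laws, coupled so that $Y\le Y^+$ and $Y'\le Y^+$. Lemma 1 provides both couplings. Since $Y$ and $Y'$ both have law $\mu$,
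\[
\Cov\big(f(Y)-f(Y'),g\big)\le E\big[f(Y^+)-f(Y')\big]=\Cov_\mu(f,\chi_c)/\mu(\chi_c).
\]

Now condition on $b$ and on the first step. The conditional mean of $f(Y')$ depends only on $b$, and that of $g$ only on the first step, so these means are independent. The induction hypothesis applies to $Y'$ and gives
\[
\Cov\big(f(Y'),g\big)\le\epsilon^{-1}\sum_{c'\ne c}\rho_{c'}\,E_b\Cov_\mu(f,\chi_{c'}\,|\,b)
\le\epsilon^{-1}\sum_{c'\ne c}\rho_{c'}\Cov_\mu(f,\chi_{c'}).
\]
The last step uses Lemma 1. Adding the two bounds proves (\ref{osss}).

Write the weights as $(A_0e^{-h},B_i,qA_0e^h)$. They are associated for every $h$, and $C>qA$ means $h>0$. Take the wired ball of radius $2n$ about a site $x$, and let $f$ indicate that $x$ is connected to distance $n$. By Lemma 1,
\[
\partial_h\mu(f)\ge\sum_c\Cov_\mu(f,\chi_c).
\]
Let $F_n(h)$ be the sum of $\mu(f)$ over the one or two inequivalent sites $x$.

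For each $r=1,\dots,n$ we can determine $f$ by exploring, within distance $n$, the clusters that meet distance $r$. A cell is revealed only if one of its terminals is connected to distance $r$. By Lemma 1 and periodicity, the average of $\rho_c$ over $r$ is at most a constant times $n^{-1}\sum_{j<n}F_j$. Also $1-\mu(f)$ is bounded below, because $A>0$. So (\ref{osss}) with $g=f$ yields
\[
F_n'\ge{\rm const}\times nF_n\Big/\sum_{j<n}F_j ,
\]
uniformly on compact intervals of $h$. By Lemma 3.1 of \cite{DRT}, a bounded convergent sequence of increasing functions obeying this inequality has a threshold $h_c$. It decays exponentially for $h<h_c$ and has a positive limit for $h>h_c$. The model is thus disordered below $h_c$ and ordered above it.

By Euler's formula, planar duality replaces the weights by $(C/q,B_i,qA)$, where dual terminal $i$ is the face opposite terminal $i$. A point reflection carries the dual network, with its labels, onto the original one. For the triangular network it is the reflection in the center of a cell. For the bow-tie network on $\mathbb Z^2$, whose faces sit at the midpoints of the lattice edges, it is $x\mapsto(1,\frac32)-x$. Duality therefore sends $h$ to $-h$.

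If $h_c>0$, then at $h=0$ a large parallelogram is unlikely to have either a crossing or a transverse dual crossing. But it always has one of them.

Suppose instead that $h_c<0$. The free and wired infinite-volume measures exist and are ergodic, by the usual monotonicity arguments \cite{Grimmett}. They coincide wherever the convex free energy is differentiable in $h$, because its derivative is then the density, in both measures, of a strictly increasing function of the cell state. At such an $h$ with $|h|<|h_c|$ there are infinite primal and dual clusters. Both are unique by the Burton--Keane argument \cite{BK}, since every cell can be made full or empty at bounded cost.

Draw each state by opening none, one or all three sides of its cell. This gives a translation-invariant, positively associated bond percolation on a periodic planar graph, with unique infinite primal and dual clusters. No such process exists (\cite{Sheffield}; \cite[Thm.~1.5]{DRT}). Hence $h_c=0$. $\square$
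\medskip

Theorem 1 applies to lattices with AF bonds. Summing over the center of a star with three bonds $J$ gives the cell $[w_{111},w_{112},w_{123}]$, where
\[
w_{111}=e^{3J}+q-1,\qquad w_{112}=e^{2J}+e^J+q-2,\qquad w_{123}=3e^J+q-3 .
\]
Its 3-site factor is
\begin{equation}
m=\frac{w_{111}w_{123}^2}{w_{112}^3}=1+\frac{v^3(q^2+3qv-v^3)}{w_{112}^3}. \label{m}
\end{equation}
Put such a star in each up-pointing face of a triangular lattice with bonds $K$. On (\ref{sd}), condition (\ref{assoc2}) becomes $1-m\le(1+\sqrt{2/q})^{-2}$. For $J\le0$ and $q\ge3$ we have $0<q^2+3qv-v^3\le qw_{112}$ and $w_{112}\ge q-2$, so
\[
0\le1-m\le q/(q-2)^2 .
\]
The condition therefore holds strictly for $q\ge6$. For these $q$, (\ref{sd}) is an exact phase boundary of this frustrated lattice for every $J\le0$, including $J=-\infty$.

We turn next to the homogeneity approximation. Seen from two terminals, a cell acts as a single bond. The effective weight between $j$ and $k$, with $i$ free, and the effective weight between $i$ and the merged pair $jk$ are
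\begin{equation}
u_i=\frac{qB_i+C}{qA+B_j+B_k},\qquad \bar u_i=\frac{B_j+B_k+C}{A+B_i}. \label{eff}
\end{equation}
For $q=1$, the comparison of a star with a triangle through these quantities goes back to Ottavi \cite{Ottavi}. For $q>1$ a substitution also changes the law of the rest of the network, and we must control that change.

\hd{Lemma 2}
In a finite network of associated cells, replace one cell by an associated cell whose six weights (\ref{eff}) are at least as large. Then no probability $\mu(a\lr b)$ decreases.

\hd{Proof}
Let $\eta$ be the configuration of the other cells, and $\pi$ the partition it induces on the three terminals. Summing over the state $\sigma$ of the cell, with weight $w(\sigma)$, multiplies the weight of $\eta$ by
\[
Z(\pi)=\sum_\sigma w(\sigma)\,q^{|\pi\vee\sigma|-|\pi|}.
\]
Merging two blocks of $\pi$ multiplies $Z$ by $q(1+u)/(q+u)$, where $u$ is the effective weight between those blocks. This is nondecreasing in $u$. With primes marking the new cell, $\phi=Z'/Z$ is therefore increasing in $\eta$.

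Let $g(\eta)=\mu(a\lr b\,|\,\eta)$, which is increasing by Lemma 1. If $\eta$ connects $a$ and $b$ to two different blocks of $\pi$, then $g=u/(q+u)$. Otherwise $g$ is $0$ or $1$ whatever the cell. So $g'\ge g$, and
\[
\mu'(a\lr b)=\frac{\mu(\phi g')}{\mu(\phi)}\ge\frac{\mu(\phi g)}{\mu(\phi)}\ge\mu(g)=\mu(a\lr b). \qquad\square
\]

Now put a symmetric cell $W$ in every up-pointing face of the triangular lattice, and a cell $W'=[m'z'^3,z',1]$ in every down-pointing face. The HA \cite{Wu79,WG} is the surface $H=0$, where
\[
H=W_{111}W'_{111}-3W_{112}W'_{112}-(q-2)W_{123}W'_{123}.
\]
The effective weights $u,\bar u$ of $W'$ are given by
\[
1+u=\psi(z',m')\equiv\frac{m'z'^3+(q-1)z'}{2z'+q-2},\qquad 1+\bar u=m'z'^2 .
\]
A triangle of three equal bonds is the cell $[k^3,k,1]$, and both of its effective weights increase with $k\ge1$. Define $k_1,k_2\ge1$ by matching one effective weight at a time, and define $\Delta$:
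\begin{equation}
\begin{gathered}
\psi(k_1,1)=\psi(z',m'),\qquad k_2=z'\sqrt{m'},\\
\Delta(k)=k^3W_{111}-3kW_{112}-(q-2)W_{123}.
\end{gathered}\label{k}
\end{equation}

\hd{Theorem 2}
Let $W$ and $W'$ be associated. The model is ordered if $\Delta(k_1)$ and $\Delta(k_2)$ are both positive, and disordered if both are negative. In these two cases $H>0$ and $H<0$, respectively. Moreover, $k_1$ lies between $z'm'^{1/q}$ and $k_2=z'm'^{1/2}$.
\medskip

Thus the true critical manifold and the HA both lie between the surfaces $\Delta(k_1)=0$ and $\Delta(k_2)=0$. These surfaces coincide when $q=2$ or $m'=1$.

\hd{Proof}
The effective weights of $W'$ lie between those of the triangles with $k=\min(k_1,k_2)$ and $k=\max(k_1,k_2)$. Apply Lemma 2 to each down-pointing face in turn. Then $\theta_n$ lies between its values in the two models with these triangles.

Each bond of a down-pointing triangle is a side of an up-pointing one, or else joins two wired sites and is irrelevant. So each of the two models is a triangular network with the cell $[k^3W_{111},kW_{112},W_{123}]$. This cell is associated by (\ref{assoc2}), and its value of $C-qA$ is $\Delta(k)$. Theorem 1 gives the first assertion. (If $C=0$ the cell is trivial and the model is disordered.)

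Expanding $H$ in the weights $A,B,C$ of $W$ gives
\[
\frac{qH}{W'_{111}+(q-1)W'_{112}}=C-qA+\frac{qA\,u}{1+u}+\frac{[qA+3qB+(q-1)C]\,\bar u}{q+\bar u}.
\]
The right side increases in $u$ and $\bar u$, and $H=\Delta(k)$ when $W'$ is a triangle. This gives the second assertion.

Finally,
\[
\frac{\partial\ln\psi}{\partial\ln z}=\big[2+(q-2)\zeta\big]\frac{\partial\ln\psi}{\partial\ln m},
\qquad \zeta=\frac{1+(q-1)/(mz^2)}{2z+q-2}.
\]
Follow the straight path in $(\ln z,\ln m)$ from $(z',m')$ to $(z'm'^{\rho},1)$, where $0\le\rho\le1$. Condition (\ref{assoc2}) implies $z'm'\ge1$. So $z\ge1$ and $mz^2\ge1$ along the path, and $0<\zeta\le1$. Hence $\psi$ changes in opposite directions for $\rho=1/2$ and $\rho=1/q$, which gives the last assertion. $\square$
\medskip

The CT lattice is a triangular lattice with bonds $K$ and a star of bonds $J$ in every face. The diced lattice is the case $K=0$. Assume that the star weights are positive. Summing over the centers leaves the 3-site factor (\ref{m}) in every face and the pair factor $\ell=e^K(w_{112}/w_{123})^2$ on every edge. We take
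\begin{equation}
W=[mz^3,z,1],\qquad z'=\ell/z,\qquad m'=m,\qquad
z=\begin{cases}1,&m\ge1,\\ (1-\sqrt{1-m})^{-1},&m<1.\end{cases} \label{CT}
\end{equation}
Both cells are associated when $\ell\ge z^2$. This range includes AF values of $K$ and AF values of $J$.

Substituting the entries of Table~\ref{t1} into (\ref{k}) and (\ref{CT}) verifies its first seven rows. For the ferromagnets, monotonicity in $J$ places the critical point between the two entries. The seventh row is the AF example of \cite{WG}.

\begin{table}[htbp]
\caption{Couplings at which Theorems 2 and 4 prove disorder and order. The entries are $p=1-e^{-J}$ for $q=1$, and $e^J$ otherwise.}\label{t1}
\begin{ruledtabular}
\begin{tabular}{lcccc}
lattice & $q$ & disordered & HA & ordered\\ \hline
diced & 1 & 0.4745 & 0.4756 & 0.4767\\
 & 3 & 2.593 & 2.5989 & 2.605\\
 & 4 & 2.843 & 2.8554 & 2.869\\
CT, $K=J$ & 1 & 0.2592 & 0.2596 & 0.2599\\
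 & 3 & 1.595 & 1.5961 & 1.597\\
 & 4 & 1.681 & 1.6829 & 1.685\\
CT, $K=-J>0$ & 3 & 0.604 & 0.6025 & 0.601\\
UJ, $K_1=K_2=J$ & 1 & 0.322 & 0.3232 & 0.324\\
 & 3 & 1.799 & 1.8017 & 1.806\\
 & 4 & 1.910 & 1.9158 & 1.924
\end{tabular}
\end{ruledtabular}
\end{table}

The diced antiferromagnet lies outside this range, since its cells have $C=v^3<0$. For integer $q$ we can reach it with a second inequality, in which only the reference model must be associated. The proof uses the Ising embedding familiar from \cite{FS}.

\hd{Lemma 3}
Let $q\ge2$ be an integer. Take a finite connected network of ferromagnetic bonds, or of associated cells with $C>0$. Multiply its spin weight by any number of 3-site factors $[1,1,\varphi]$, where $0\le\varphi\le1$. If $q=3$, we also allow $-1\le\varphi<0$. Then the partition function stays positive and no correlation $\Gamma(a,b)$ decreases.

\hd{Proof}
Let $\Phi$ be the product of the new factors, and $\mu$ the measure of the original network. Let $G(\omega)$ and $G_{ab}(\omega)$ be the averages of $\Phi$ and of $\Phi\,(q\delta_{ab}-1)/(q-1)$ over uniform colorings of the clusters of $\omega$. The new correlation is $\mu(G_{ab})/\mu(G)$.

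Fix the clusters whose colors are not 1 or 2, together with their colors. Regard the colors 1 and 2 as Ising spins $\sigma=\pm1$. A factor with exactly two Ising terminals equals $\frac12(1+\varphi)+\frac12(1-\varphi)\sigma\sigma'$. Every other factor is the constant $1$ or $\varphi$, and it is $1$ when $q=3$. So $\Phi$ is a polynomial in the $\sigma$'s with nonnegative coefficients. The sums of $\Phi$ and of $\Phi\sigma_a\sigma_b$ are then nonnegative. By color symmetry, $G\ge0$ and $G_{ab}\ge0$.

Merging the clusters of $a$ and $b$ adds $(q-1)G_{ab}$ to $G$, so $G$ is increasing. It equals $1$ when there is a single cluster, so $\mu(G)>0$. Since $G_{ab}=G$ when $a\lr b$, Lemma 1 gives
\[
\mu(G_{ab})\ge\mu(G\,\mathbf 1[a\lr b])\ge\mu(G)\,\mu(a\lr b). \qquad\square
\]

\hd{Theorem 3}
Consider the CT lattice.

(a) Let $q\ge3$ be an integer and let $m\le1$, which holds for all $-\infty\le J\le0$. Put $x=e^{-K}w_{112}/w_{111}$. The model is ordered if
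\begin{equation}
3x^2+(q-2)\,x^3\max\Big\{\sqrt m,\;\frac{2x}{1+x^2}\Big\}<1 . \label{AF}
\end{equation}

(b) Let $q=3$, $-\infty<J<0$ and $K\ge0$. Define $\tilde J>0$ by $e^{\tilde J}=(4-e^J)/(1+2e^J)$, and suppose that the ferromagnet $(\tilde J,K)$ is disordered. Then the correlation length of the model $(J,K)$, along infinite strips with free sides, is bounded uniformly in the width.

\hd{Proof}
(a) Split each bond $K$ between its two faces. Each face then has weight $[1,x,\sqrt m\,x^{3/2}]$. Moving the pair factors to the up-pointing faces leaves $[1,x^2,\sqrt m\,x^3]$ there, and $[1,1,\sqrt m]$ in the down-pointing faces.

Let $\varphi\le1$ be the maximum in (\ref{AF}). For the cell $[1,x^2,\varphi x^3]$, condition (\ref{assoc}) reduces to $\varphi(1+x^2)\ge2x$, and $C>qA$ is (\ref{AF}). The triangular network of these cells is ordered by Theorem 1. Lemma 3 restores the remaining factors $[1,1,\sqrt m/\varphi]$ and $[1,1,\sqrt m]$.

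(b) Take a strip whose rows contain alternately $N$ and $N-1$ sites of the triangular lattice. Keep rows $0$ to $2n$, and merge the two end rows into single sites $a$ and $b$. A line from $a$ to $b$ splits the outer face into faces $f$ and $f'$.

The dual model has 3-state spins on the faces. A bond contributes $1$ if the spins on its two sides agree, and $\xi=v/(3+v)$ otherwise. Let $Z_=$ and $Z_{\ne}$ be the dual sums in which the spins at $f$ and $f'$ agree and differ. Then $\Gamma(a,b)=Z_{\ne}/(2Z_=)$, and the dual correlation between $f$ and $f'$ is $(1-\Gamma)/(1+2\Gamma)$.

Passing from $\tilde J$ to $J$ only reverses the sign of $\xi$ on the star bonds. This multiplies the ferromagnetic dual weight by $[1,1,-1]$ around every center. By Lemma 3 the dual correlation does not decrease, so
\[
\Gamma(a,b)\le\tilde\Gamma(a,b)\le Ne^{-cn}
\]
for large $n$. The last bound follows from disorder and Lemma 1, with $c>0$ independent of $N$.

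Let $T$ be the transfer matrix between successive long rows. By reflection in the short row it is symmetric and positive semidefinite. Let $\Lambda_0$ be its largest eigenvalue, and $\Lambda$ its largest eigenvalue on functions odd under the exchange of colors 1 and 2. These functions have the orthogonal basis $\mathbf 1_R\prod_{i\in S}\sigma_i$. Here $\mathbf 1_R$ indicates that color 3 occupies exactly the set $R$, and $S$ is an odd set of other sites.

Once the sites of color 3 are fixed, reversing $\sigma$ on the centers makes every Ising coupling ferromagnetic. By the first Griffiths inequality, $T$ has nonnegative entries in this basis. The entries are positive when one of the two sets $R$ is empty, as the term with no color 3 between the two rows shows. So $\Lambda$ has a nonnegative eigenvector, whose components with $R=\emptyset$ are positive.

This eigenvector has a positive overlap with $o$, the difference between the indicators of the rows colored entirely 1 and entirely 2. Hence
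\[
{\rm const}\times\Lambda^n\le\langle o,T^no\rangle\le6\,\Gamma(a,b)\,\Lambda_0^n ,
\]
and $\Lambda\le e^{-c}\Lambda_0$. On the infinite strip, the correlation of the odd functions $\delta(s,1)-\delta(s,2)$ at sites in rows $0$ and $2n$ is at most $(\Lambda/\Lambda_0)^n\le e^{-cn}$. $\square$
\medskip

For the 3-state diced antiferromagnet, $x=(1+e^J+e^{2J})/(2+e^{3J})$. At low temperatures the second term of the maximum in (\ref{AF}) is the larger, and (\ref{AF}) becomes $x^2<(\sqrt6-1)/5$. Part (b) applies when $e^{\tilde J}\le2.593$, by Table~\ref{t1}. We obtain
\[
\text{order for } 0\le e^J\le0.0718,\qquad
\text{a finite correlation length for } 0.228\le e^J<1 .
\]
The numerical critical point $0.1394$ \cite{KSS} and the HA value $0.1216$ \cite{WG} lie between these ranges.

We consider next the UJ lattice. It is a square lattice with horizontal bonds $K_1$, vertical bonds $K_2$, and a center joined by bonds $J$ to the four corners of each face. We take all couplings positive, and write $w=e^{K_2}-1$ and $s=e^{K_1/2}-1$.

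Bond weights combine in series and in parallel as
\[
a\circ b=\frac{ab}{q+a+b},\qquad a\,\|\,b=a+b+ab .
\]
We need three cells, each with an apex and two equivalent base terminals. The first, $\mathcal T(a;\lambda)$, is a triangle with sides $a,a$ and base $\lambda$. The second, $\mathcal S(\alpha;\beta)$, is a star with legs $\alpha,\alpha$ to the base and $\beta$ to the apex. The third, $\mathcal D(\beta)$, is $\mathcal S(v;\beta)$ with a bond $w$ across its base.

Each has four distinct effective weights. We list them in the order base to base, apex to base, apex to the other two, and base to the other two:
\begin{align*}
\mathcal T(a;\lambda)&=\big(\lambda\|(a\circ a),\;\;a\|(a\circ\lambda),\;\;a\|a,\;\;a\|\lambda\big),\\
\mathcal S(\alpha;\beta)&=\big(\alpha\circ\alpha,\;\;\alpha\circ\beta,\;\;\beta\circ(\alpha\|\alpha),\;\;\alpha\circ(\alpha\|\beta)\big),\\
\mathcal D(\beta)&=\big(w\|(v\circ v),\;\;\beta\circ[v\|(v\circ w)],\;\;\beta\circ(v\|v),\;\;w\|[v\circ(v\|\beta)]\big).
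\end{align*}
Inequalities between cells refer to all four entries.

\hd{Theorem 4}
The UJ model is ordered if there are $\lambda,\alpha,\beta,\gamma>0$ with
\begin{equation}
\mathcal T(v;\lambda)\ge\mathcal S(\alpha;\beta),\qquad
\mathcal D(\beta)\ge\mathcal T(\gamma;\lambda),\qquad
\alpha\gamma s+\alpha\gamma+\alpha s+\gamma s>q. \label{UJ}
\end{equation}
It is disordered if there are such numbers with all three inequalities reversed.

\hd{Proof}
We sweep one bond along each row of a wired square, as in the exact track exchange of \cite{GM}, using Lemma 2 for each move. The leftmost vertical bond joins two wired sites, so we may give it weight $\lambda$.

Suppose the left side of a face has weight $\lambda$. Together with the two left legs it forms $\mathcal T(v;\lambda)$, which we replace by $\mathcal S(\alpha;\beta)$. The old center now has three legs. With the right side of the face they form $\mathcal D(\beta)$, which we replace by $\mathcal T(\gamma;\lambda)$. The face now has no left side and a right side of weight $\lambda$. Its new center has legs $\alpha$ to the left corners and $\gamma$ to the right corners. Repeat along the row. The last bond $\lambda$ joins wired sites and can be dropped.

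Under (\ref{UJ}) no move increases $\theta_n$, and under the reversed inequalities no move decreases it. Split each horizontal bond into two parallel bonds $s$. The final lattice is then the bow-tie network of triangles $(\alpha,\gamma,s)$, for which $C-qA=\alpha\gamma s+\alpha\gamma+\alpha s+\gamma s-q$. Theorem 1 completes the proof. $\square$
\medskip

At $q=2$ the star-triangle transformation is exact. The new right side is then a bounded continuous function of $\lambda$, so it has a fixed point. The first two relations in (\ref{UJ}) can thus be made equalities, and the bounds coincide.

For $K_1=K_2=J$, Table~\ref{t2} lists values that verify the last three rows of Table~\ref{t1}. They are given in the variable $t(a)=a/(q+a)$. In this variable the series rule is multiplication, and the parallel rule is $[t+t'+(q-2)tt']/[1+(q-1)tt']$.

\begin{table}[htbp]
\caption{Values satisfying (\ref{UJ}) or its reverse for $K_1=K_2=J$.}\label{t2}
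\begin{ruledtabular}
\begin{tabular}{cccccc}
$q$ & coupling & $t(\lambda)$ & $t(\alpha)$ & $t(\beta)$ & $t(\gamma)$\\ \hline
1 & $p=0.322$ & 0.3711 & 0.6609 & 0.6106 & 0.1839\\
1 & $p=0.324$ & 0.3703 & 0.6606 & 0.6132 & 0.1832\\
3 & $e^J=1.799$ & 0.2500 & 0.5466 & 0.4904 & 0.1018\\
3 & $e^J=1.806$ & 0.2495 & 0.5465 & 0.4932 & 0.1015\\
4 & $e^J=1.910$ & 0.2229 & 0.5162 & 0.4583 & 0.0860\\
4 & $e^J=1.924$ & 0.2220 & 0.5161 & 0.4633 & 0.0855
\end{tabular}
\end{ruledtabular}
\end{table}

The duals of the diced, CT and UJ lattices are the kagome, 3-12 and 4-8 lattices. Dual periodic ferromagnets satisfy $v_cv_c^*=q$ \cite[Thm.~1.4]{DRT}, so Table~\ref{t1} bounds their critical points too. For the kagome lattice,
\[
2.869\le e^{J_c}\le2.884\quad(q=3),\qquad 3.140\le e^{J_c}\le3.171\quad(q=4).
\]
At $q=1$ the bond thresholds of the kagome, 3-12 and 4-8 lattices lie in $[0.5233,0.5255]$, $[0.7401,0.7408]$ and $[0.676,0.678]$. The first interval may be compared with the substitution bounds $(0.522551,0.526490)$ of \cite{WYH}.

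In summary, the self-dual manifold is the exact phase boundary for all associated cells. Comparison with it encloses the critical manifolds of the diced, CT and UJ lattices and their duals, and proves the HA accurate to $0.5\%$ in every case of Table~\ref{t1}. The intervals are much wider than the numerical uncertainties of \cite{JS,Jac}, and they do not determine the sign of the error of the HA. We have not treated the UJ lattice with AF bonds. In Theorem 3(b) we prove a finite correlation length with free sides, and not uniqueness of the Gibbs state.

\end{document}
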